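\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\conf}{conf}

\title{Hypergraph Confiners:\\ A Square-Root Law for the Worst Case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A hypergraph with $n$ vertices, $rn$ edges and average uniformity $k\ge2$ reduces the error of a randomized algorithm with one-sided error $p$: run the algorithm on the seeds in a random edge. Alev and First proved that the worst-case error is at least $\min\{1,p^k+\Omega_p(1/(rk))\}$ when $n\ge\mathrm{poly}(r,k)$. They asked for the true dependence on $r$, and whether $n\ge\mathrm{poly}(r^{1/k},k)$ suffices.

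We first show that for $rp^k=O_p(n^{2/3}/k^{7/3})$ and $n\ge\Omega_p(k^2)$, the error is at least
\[
p^k+\Omega_p\Big(\min\Big\{p^k,\sqrt{p^k\ln k/(rk)}\Big\}\Big).
\]
For large $n$ and $\varepsilon\ll p^k$, this determines the number of random bits needed for error $p^k+\varepsilon$ as $\lg n+\lg(p^k/\varepsilon^2)$, up to an additive $\lg k+O_p(1)$.

Second, we allow up to $\frac12\binom nk$ edges, for integer $k$ and $n\ge\mathrm{poly}(k)$. Here $p^k$ must be replaced by the error of sampling without replacement. With this correction, the Alev--First bound holds throughout, and the exponent of $r$ improves from $-1$ to $-\frac12-O(1/k)$ as $n\to\infty$. A loss of order $1/k$ is necessary for every even $k$.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivation and General Overview}

Consider a randomized algorithm with one-sided error that draws its seed from an $n$-element set $V$ and errs on a set $A\subseteq V$ of density $p$. Any rule that turns $\lg m$ random bits into a set of seeds is a hypergraph $H=(V,E)$ with $m$ edges. If we run the algorithm on all the seeds in a random edge, we err exactly when that edge lies inside $A$. With $k$ independent seeds the error would be $p^k$. How many edges does it take to come within $\varepsilon$ of this for every $A$?

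Alev and First \cite{AF} proved that $\Omega_p(n/(k\varepsilon))$ edges are necessary when $n$ is large, and observed that expander walks get by with $O_{k,p}(n\varepsilon^{-2(k-1)})$. Their lower bound stops growing at about $n^{1.08}$ edges, whereas the complete hypergraph has $\binom nk$.

We show that the answer is $np^k/\varepsilon^2$, up to a factor $O_p(k/\ln k)$. For large $k$, we also show that nearly the same law persists until it reaches the size of the complete hypergraph.

\subsection{Confiners and Their Excess}

Fix $p\in(0,1)$. The letters $c,C$ denote positive constants that may change from line to line. They, and the constants implicit in $\asymp$, depend only on $p$ unless we say otherwise. We do not track the dependence on $p$.

Throughout, $H=(V,E)$ is a hypergraph with $n$ vertices, $m=rn\ge1$ edges and average uniformity (average edge size) $k\ge2$. Edges may be repeated and $k$ need not be an integer. Put $s=\lfloor pn\rfloor$ and
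\[
\conf(H)=\max_{|A|=s}\ \frac{|\{e\in E:e\subseteq A\}|}{m}.
\]
In the language of \cite{AF}, $H$ is an \emph{$(\epsilon,p)$-confiner} if $\conf(H)\le\epsilon$.

For an integer $j$, a uniformly random $j$-set lies in a given $s$-set with probability $h_j=\binom sj/\binom nj$. Extend $j\mapsto h_j$ linearly between consecutive integers, and let $h=h_k$. For integer $k$, this is the value of $\conf$ on the complete $k$-uniform hypergraph, and $h=p^k(1-O_p(k^2/n))$. We define the \emph{excess} $\delta$ and the \emph{effective degree} $D$ of $H$ by
\[
\conf(H)=(1+\delta)h,\qquad D=rkh.
\]
When $H$ is uniform, $D$ is, up to a constant, the average degree inside a random $s$-set.

The main theorem of \cite{AF} states that
\begin{equation}\label{eq:AF}
\conf(H)\ge\min\Big\{1,\ p^k+\frac{c}{rk}\Big\}\qquad\text{if }n\ge Ck^{63.73}r^{12.75}.
\end{equation}
A gain of $c/(rk)$ corresponds to an excess of order $1/D$.

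\subsection{Our Contributions}

\subsubsection{Sparse Hypergraphs}

Our first result replaces $1/D$ by $\sqrt{\ln k/D}$. It makes no assumption on the degrees or on the individual edge sizes.

\begin{theorem}\label{thm:sparse}
There are $c,C>0$ such that if $n\ge Ck^2$ and $D\le c(n/k^2)^{2/3}$, then
\[
\delta\ge c\min\Big\{1,\sqrt{\frac{\ln k}{D}}\Big\}
\qquad\text{and}\qquad
\conf(H)\ge p^k+c\min\Big\{p^k,\sqrt{\frac{p^k\ln k}{rk}}\Big\}.
\]
\end{theorem}

\subsubsection{Hypergraphs of All Densities}

Put $m_0=\frac12\binom nk$ if $k$ is an integer, and $m_0=\frac1{4k}\binom n{\lfloor k\rfloor}$ otherwise.

\begin{theorem}\label{thm:all}
Suppose that $m\le m_0$.
\begin{enumerate}[(i)]
\item There are $c,C>0$ such that if $n\ge Ck^{34}$, then
\[
\conf(H)\ge\min\Big\{1,\ h+\frac c{rk}\Big\}.
\]
\item Let $0<\eta\le\frac12$. There are $c,C>0$, depending only on $p$ and $\eta$, such that if $k\ge3000/\eta$ and $n\ge Ck^{17/\eta}$, then
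\[
\delta\ge c\min\{1,\ D^{-1/2-\eta}\}.
\]
\end{enumerate}
\end{theorem}

For integer $k$, the range of $m$ is optimal up to the factor $\frac12$, since the complete hypergraph has $\delta=0$.

Alev and First asked whether \eqref{eq:AF} holds as soon as $n\ge\mathrm{poly}_p(r^{1/k},k)$. The condition $n\ge C(k\max\{1,r^{1/k}\})^{34}$ implies both hypotheses of part (i). So the answer is yes, provided $p^k$ is replaced by $h$. Remark~\ref{rem:sharp}(ii) shows that the replacement is necessary.

\subsubsection{Sharpness}

\begin{proposition}\label{prop:upper}
\leavevmode
\begin{enumerate}[(i)]
\item If $k\le n$ and $km$ is an integer, there is a hypergraph with these parameters and $\conf(H)\le h+\sqrt{2h/r}+1/r$. Equivalently, $\delta\le\sqrt{2k/D}+k/D$.
\item For every even $k$ and all large even $n$, there is a $k$-uniform hypergraph with $m\le m_0$, $D=\Theta_{k,p}(n^{k-1})$ and $\delta=O_{k,p}\big(D^{-\frac12-\frac1{2k-2}}\big)$.
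\end{enumerate}
\end{proposition}

Part (i) is the standard union bound for a random hypergraph, cf.~\cite{BS}.

\begin{remark}\label{rem:sharp}
(i) Fix an integer $k\ge2$. By Theorem~\ref{thm:sparse} and Proposition~\ref{prop:upper}(i), the optimal $\epsilon$ for infinite families of $(\epsilon,p)$-confiners with at most $rn$ edges is $p^k+\Theta_{k,p}(r^{-1/2})$ for $r\ge1$. Determining this quantity is another problem posed in \cite{AF}.

(ii) For integer $k\ge2$ we have $h\le p^{k-1}\frac{pn-1}{n-1}\le p^k(1-\frac{1-p}n)$. Hence Proposition~\ref{prop:upper}(i) with $r=\lceil Cp^{-k}n^2\rceil$ gives $\conf(H)<p^k$. Here $r^{1/k}=O_p(n^{2/k})$, so no hypothesis of the form $n\ge\mathrm{poly}_p(r^{1/k},k)$ implies \eqref{eq:AF} as written.

(iii) Theorem~\ref{thm:all}(ii) is false for $\eta=0$. For fixed even $k$, let $\sigma_k$ be the infimum of the $\sigma$ such that $\delta=\Omega(D^{-\sigma})$ whenever $n$ is large, $D\ge1$ and $m\le m_0$. Then
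\[
\frac12+\frac1{2k-2}\ \le\ \sigma_k\ \le\ \min\Big\{1,\ \frac12+\frac{3000}k\Big\}.
\]

(iv) The exponent $2/3$ in Theorem~\ref{thm:sparse} cannot be raised when $k=2$, by the examples of R\"aty, Sudakov and Tomon \cite{RST}.
\end{remark}

\subsubsection{Implications to Error Reduction}

\begin{corollary}\label{cor:edges}
Let $k\ge2$ be an integer, $n\ge Ck^2$ and $0<\varepsilon\le cp^k$. Let $M$ be the least number of edges in an $n$-vertex $(h+\varepsilon,p)$-confiner of average uniformity $k$. Then
\[
M\le\min\Big\{\frac{Cnp^k}{\varepsilon^2},\binom nk\Big\}.
\]
If $n\ge C(kp^k/\varepsilon)^3$, then
\[
M\ge c\,\frac{\ln k}{k}\cdot\frac{np^k}{\varepsilon^2}.
\]
If instead $k,n,\eta$ are as in Theorem~\ref{thm:all}(ii), then, with all constants depending also on $\eta$,
\[
M\ge\min\Big\{\frac ck\Big(\frac{\varepsilon}{p^k}\Big)^{4\eta}\frac{np^k}{\varepsilon^2},\ \frac12\binom nk\Big\}.
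\]
\end{corollary}

\begin{proof}
The upper bound comes from Proposition~\ref{prop:upper}(i) and the complete hypergraph. For the lower bounds, put $\gamma=\varepsilon/h$ and recall that $m=Dn/(kh)$ and $h\asymp p^k$. Suppose $\delta\le\gamma$. If Theorem~\ref{thm:sparse} applies, it gives $D\ge c\gamma^{-2}\ln k$. If it does not, then $D>c(n/k^2)^{2/3}\ge c\gamma^{-2}\ln k$ by the assumption on $n$. Similarly, if $m\le m_0$, then Theorem~\ref{thm:all}(ii) gives $D\ge(c/\gamma)^{2/(1+2\eta)}\ge(c/\gamma)^{2-4\eta}$.
\end{proof}

Thus, once $\varepsilon$ is below $cp^k$, halving it costs two random bits on average, where \eqref{eq:AF} accounts for one. We were not able to close the remaining factor $k/\ln k$.

\begin{problem}
Is $\delta\ge c\min\{1,\sqrt{k/D}\}$ whenever $n$ is large enough in terms of $k$, $r$ and $p$?
\end{problem}

\subsubsection{The Ideas Behind Our Proofs}

The main difficulty is the constraint $|A|=s$. One extra vertex changes the number of confined edges by a proportion of about $k/n$, and in Theorem~\ref{thm:all} the excess can be far smaller than that.

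We remove the constraint without error. Start from a random $s$-set, add a set $x$ of about $n/k$ further vertices, and pass to a random $s$-subset of the union. The definition of $\conf(H)$ then says that an explicit polynomial $F=\Lambda w-f$ in $x$ is nonnegative. Here $f$ counts edges and $w$ depends only on $|x|$. The mean of $F$ is controlled by $\delta$. It remains to find a distribution of $x$ that increases $f$ and hardly increases $w$.

For small $D$ we add the vertices that complete unusually many edges. For very large $D$ the variance of $F$ is already enough. The hard range is in between. There we show that a hypergraph with small excess has small codegrees, extract a family of well-separated subsets of edges, and bias the parities of all these subsets at once. A counting lemma shows that $w$ barely detects this bias.

\subsection{Relation to Other Works}

\paragraph{Comparison to Bounds on Positive Discrepancy.}
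Apart from \cite{AF}, the closest work is that of R\"aty and Tomon \cite{RT}, which extends results for graphs in \cite{Alon,RST}. They prove that a $k$-uniform hypergraph of average degree $1\le d<n^{2/3}$ has a vertex set, of unprescribed size, that spans $\Omega_k(n\sqrt d)$ more edges than a random set of that size. They also prove a bisection theorem, which gives $\delta=\Omega_k(D^{-1/2})$ for regular uniform hypergraphs with $p=\frac12$ and $d\le c_k\sqrt n$. The exponent $\frac12$ in these cases is theirs.

Theorem~\ref{thm:sparse} treats every $p$ and every hypergraph, and its dependence on $k$ is within $O_p(\sqrt{k/\ln k})$ of the truth for $D\ge k$. This matters for error reduction, where $k$ grows. Theorem~\ref{thm:all} goes beyond degree $n^{2/3}$: for large $n$ it gives positive discrepancy $\Omega_k(nd^{1/2-3000/k})$ whenever $1\le d\le\frac12\binom{n-1}{k-1}$. A bound of $\Omega_k(n)$ for dense uniform hypergraphs, again with unprescribed size, follows from Bollob\'as and Scott \cite{BS}. For graphs of density bounded away from $\frac12$ from below, stronger discrepancy bounds than ours are known \cite{RST,JTY}.

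\paragraph{Comparison to Bounds on Dispersers.}
Radhakrishnan and Ta-Shma \cite{RTS} prove degree lower bounds proportional to $\epsilon^{-1}$ for dispersers and to $\epsilon^{-2}$ for extractors. As explained in \cite{AF}, the former bounds $\conf(H)$ itself, and not its distance from $p^k$.

\paragraph{Sources of the Methods.}
Fixing some variables at random and letting the others respond goes back to Erd\H os and Spencer \cite{ES}. It is combined with random restrictions in \cite{DFKO,Barak}. Large degrees are treated separately in \cite{RST,RT}. Beating the average through the variance and hypercontractivity is the method of \cite{AGKSY}, and is carried out under a cardinality constraint in \cite{CZ}. Clipping a random point into the cube is used in \cite{CW}.

\subsection{Organization of the Paper}

Section~\ref{sec:prelim} collects standard tools and disposes of easy cases. Section~\ref{sec:poly} constructs the polynomial $F$. Theorems~\ref{thm:sparse} and~\ref{thm:all} are proved in Sections~\ref{sec:sparse} and~\ref{sec:all}, and Proposition~\ref{prop:upper} in Section~\ref{sec:upper}.

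\section{Preliminaries}\label{sec:prelim}

\subsection{Discrete Probability Theory}

\begin{fact}[Harris \cite{Harris}, Finner \cite{Finner}]\label{fac:HF}
Let $Y_1,\dots,Y_N$ be bounded nonnegative functions of finitely many independent real random variables.
\begin{enumerate}[(i)]
\item If all the $Y_i$ are nondecreasing, then $\E\prod_iY_i\ge\prod_i\E Y_i$.
\item If each variable affects at most $q\ge1$ of the $Y_i$, then $\E\prod_iY_i\le\prod_i(\E Y_i^q)^{1/q}$.
\end{enumerate}
\end{fact}

\begin{fact}[Reverse Chernoff Bound \cite{KY}]\label{fac:KY}
Let $Z\sim\mathrm{Bin}(d,\beta)$, where $0<\beta,\tau\le\frac12$ and $\tau^2\beta d\ge3$. Then $\Pp[Z\ge(1+\tau)\beta d]\ge\exp(-9\tau^2\beta d)$.
\end{fact}

\subsection{Polynomials on the Cube}

We write $y^S=\prod_{u\in S}y_u$. A function on $\{\pm1\}^U$ has a unique expansion $F=\sum_S\widehat F(S)y^S$. Norms are taken with respect to the uniform measure.

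\begin{fact}[Hypercontractivity {\cite[Ch.~9]{OD}}]\label{fac:hyp}
Let $F$ have degree at most $K$. Then $\|F\|_q\le(q-1)^{K/2}\|F\|_2$ for $q\ge2$, and $\|F\|_2\le e^K\|F\|_1$. Also, $\sum_S(q-1)^{|S|}\widehat F(S)^2\le\|F\|_q^2$ for $1\le q\le2$.
\end{fact}

\begin{lemma}\label{lem:level}
If $F\ge0$ has degree at most $K$, where $K\ge1$, then for every $a$,
\[
\sum_{|S|=a}\widehat F(S)^2\le e^4K^a(\E F)^2.
\]
\end{lemma}

\begin{proof}
Take $q=1+1/K$. The left side is at most $K^a\|F\|_q^2$. By H\"older's inequality with $\vartheta=2/(K+1)$, we have $\|F\|_q\le\|F\|_1^{1-\vartheta}\|F\|_2^\vartheta\le e^2\|F\|_1=e^2\,\E F$.
\end{proof}

\subsection{Hypergraphs}

From here to the end of Section~\ref{sec:all}, we assume $n\ge Ck^2$ and write
\[
k_0=\lfloor k\rfloor,\qquad K=\lceil k\rceil,\qquad \mu=mh=\frac{Dn}k,\qquad \Lambda=(1+\delta)\mu.
\]
Thus every $s$-set contains at most $\Lambda$ edges. For $j\le K+1$, each factor of $h_j=\prod_{i<j}\frac{s-i}{n-i}$ lies in $[p-\frac{K+1}n,p]$. Together with the convexity of $j\mapsto p^j$, this gives
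\begin{equation}\label{eq:h}
h_j\asymp p^j\quad(j\le K+1),\qquad h\asymp p^k,\qquad p^k(1-Ck^2/n)\le h\le p^2.
\end{equation}

Let $E'$ consist of the edges of size $k_0$ or $K$, and put $\mu'=\sum_{e\in E'}h_{|e|}$. The next lemma lets us ignore all other edges.

\begin{lemma}\label{lem:sizes}
We have $\delta\ge0$ and $\mu'\ge(1-C\delta)\mu$.
\end{lemma}

\begin{proof}
The second difference $h_{j-1}-2h_j+h_{j+1}$ is the probability that a random $s$-set contains $j-1$ given vertices and misses two other given vertices. So it is nonnegative, and it is at least $ch$ for $j\in\{k_0,K\}$.

Let $L$ be the affine function that agrees with $h_j$ at $k_0$ and $K$. If $k_0=K$, give it slope $(h_{k+1}-h_{k-1})/2$. Then $L(k)=h$, and the slope of $L$ is at most $Ch$ in absolute value. The sequence $g_j=h_j-L(j)$ is convex, vanishes at $k_0$ and $K$, and is at least $ch$ at $k_0-1$ and $K+1$. Hence $g_j\ge ch\cdot\mathrm{dist}(j,\{k_0,K\})$. In particular, $L(j)\le Cg_j$ for $j\notin\{k_0,K\}$.

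Now $\sum_{e\in E}L(|e|)=\mu$, while averaging over all $s$-sets gives $\sum_{e\in E}h_{|e|}\le\Lambda$. Thus $0\le\sum_eg_{|e|}\le\delta\mu$, and $\mu-\mu'=\sum_{e\notin E'}L(|e|)\le C\delta\mu$.
\end{proof}

We now remove two easy cases. The $\min\{m,\lfloor s/k\rfloor\}$ smallest edges fit in one $s$-set, so $\conf(H)\ge\min\{1,p/(2rk)\}$. If $D\le p/4$, that is, $h\le p/(4rk)$, this gives
\[
\conf(H)\ge\min\Big\{1,\ h+\frac p{4rk}\Big\}\ge\min\{1,2h\}\ge(1+c)h.
\]
In this case Theorem~\ref{thm:all} and the first inequality of Theorem~\ref{thm:sparse} hold. They also hold if $D\ge p/4$ and $\delta$ is at least a positive constant. By Lemma~\ref{lem:sizes}, in proving them we may therefore assume that
\begin{equation}\label{eq:standing}
D\ge p/4,\qquad \Lambda\le\tfrac54\mu,\qquad \mu'\ge\tfrac12\mu.
\end{equation}
The lemmas and propositions about $H$ in Sections~\ref{sec:poly}--\ref{sec:all} are stated under this assumption.

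\section{Reduction to a Nonnegative Polynomial}\label{sec:poly}

Put $\lambda=K/(s-K+1)$, so that $k/n\le\lambda\le3k/(pn)$. We use two choices of a size $N$ and a bias $\beta$:
\[
\text{(a)}\quad N=n-s,\quad\beta=\frac{e^{-27}p}{k};
\qquad\qquad
\text{(b)}\quad N=\Big\lfloor\frac{p(1-p)n}{12k}\Big\rfloor,\quad\beta=\frac12.
\]
In both cases $2K\le N\le n-s$, $\beta N\asymp n/k$ and $\lambda\beta N\le\frac14$. In case (b), we also have $\lambda N\le\frac14$ and $\mu\ge2N$.

Let $U$ be an $N$-set. For $x\in\{0,1\}^U$ write $|x|=\sum_ux_u$, and let $\E_\beta$ denote expectation when the $x_u$ are independent with mean $\beta$. Define
\[
w(x)=\binom{s+|x|}K\Big/\binom sK=\sum_{T\subseteq U}w_{|T|}\,x^T,
\qquad w_i=\binom s{K-i}\Big/\binom sK.
\]
The expansion is Vandermonde's identity. We have $w_0=1$ and $0\le w_{i+1}\le\lambda w_i$. Hence $w_i\le\lambda^i$ and $\E_\beta w\le(1+\lambda\beta)^N\le e^{1/4}$.

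For a hypergraph $G$, we write $|G|$ for its number of edges and $\deg_G(S)$ for the number of edges containing $S$, both counted with multiplicity.

\begin{lemma}[Main Lemma]\label{lem:main}
Choose (a) or (b), let $1\le j\le k_0$, and put $\Gamma=(Cj)^j$. There are an $N$-set $U$, a $j$-uniform hypergraph $G$ on $U$, and a polynomial $f=\sum_Tf_Tx^T$ of degree at most $K$, such that $F=\Lambda w-f$ and $f$ satisfy:
\begin{enumerate}[(i)]
\item $F\ge0$ on $\{0,1\}^U$;
\item every $f_T$ is nonnegative and at least the multiplicity of $T$ as an edge of $G$;
\item $\mu/\Gamma\le\beta^j|G|\le2\mu$ and $\E_\beta F\le\Gamma\delta\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take disjoint $A,U\subseteq V$ of sizes $s$ and $N$. For $x\in\{0,1\}^U$, let $B_x=A\cup\{u:x_u=1\}$. Define
\[
f(x)=\sum_{e\in E',\ e\subseteq A\cup U}x^{e\cap U}\Big(1+\frac{(K-|e|)\,|x|}{s-K+1}\Big).
\]
Let $G$ consist of those sets $e\cap U$ in this sum that have size $j$. Expanding with $x_u^2=x_u$ gives (ii) and the degree bound.

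A random $s$-subset of $B_x$ contains a given $K$-subset of $B_x$ with probability $1/w(x)$. For a $(K-1)$-subset the probability is $(1+\frac{|x|}{s-K+1})/w(x)$. So $f(x)/w(x)$ is the expected number of edges of $E'$ inside a random $s$-subset of $B_x$. This is at most $\Lambda$, which proves (i). It follows that
\[
\beta^j|G|\le\E_\beta f\le\Lambda\,\E_\beta w\le2\mu.
\]

Now choose $(A,U)$ uniformly at random. Conditionally on $|x|$, a random $s$-subset of $B_x$ is a uniform $s$-subset of $V$. By Lemma~\ref{lem:sizes},
\[
\E_{A,U}\E_\beta F=(\Lambda-\mu')\,\E_\beta w\le C\delta\mu.
\]
Writing $(n)_i$ for the falling factorial, an edge of $E'$ of size $i$ contributes to $G$ with probability
\[
\binom ij\frac{(N)_j(s)_{i-j}}{(n)_i}\ge h_i\Big(\frac{k_0}j\Big)^j\Big(\frac N{2s}\Big)^j.
\]
Since $\beta N\asymp n/k$ and $\mu'\ge\mu/2$, we get $\E_{A,U}\,\beta^j|G|\ge2\gamma\mu$ with $\gamma=(c/j)^j$. As $\beta^j|G|\le2\mu$ always, the event $\beta^j|G|\ge\gamma\mu$ has probability at least $\gamma/2$. Since $\E_\beta F\ge0$ always, some $(A,U)$ in this event has $\E_\beta F\le2C\delta\mu/\gamma$. This proves (iii).
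\end{proof}

In the next two lemmas, $U,G,f,F$ are as in Lemma~\ref{lem:main}. Note that deleting edges from $G$ preserves property (ii).

\begin{lemma}\label{lem:compare}
Let $z$ be a random point of $\{0,1\}^U$ with $\E z^T\ge\beta^{|T|}$ for all $T$. Then
\[
\Gamma\delta\mu\ge\sum_{e\in G}(\E z^e-\beta^j)-2\mu\,\Phi(z),
\qquad\text{where }\Phi(z)=\E(1+\lambda)^{|z|}-(1+\lambda\beta)^N.
\]
Suppose that the $z_u$ have mean $\beta$ and are nondecreasing functions of independent variables, each of which affects at most $q$ of them, where $1\le q\le1/\lambda$. Then the hypothesis holds, and $\Phi(z)\le\lambda q$.
\end{lemma}

\begin{proof}
We have
\[
0\le\E F(z)=\E_\beta F+\sum_T(\Lambda w_{|T|}-f_T)(\E z^T-\beta^{|T|}).
\]
The first claim follows from (ii), (iii), the bound $\Lambda w_{|T|}\le2\mu\lambda^{|T|}$ and the identity $\sum_T\lambda^{|T|}z^T=(1+\lambda)^{|z|}$.

In the second situation, the hypothesis is Fact~\ref{fac:HF}(i). Put $\kappa=\lambda\beta N\le\frac14$. By Fact~\ref{fac:HF}(ii),
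\[
\E(1+\lambda)^{|z|}\le\big(1+\beta(e^{\lambda q}-1)\big)^{N/q}\le e^{\kappa(1+\lambda q)}.
\]
Also $(1+\lambda\beta)^N\ge e^{\kappa(1-\lambda)}$. Hence $\Phi(z)\le e^{1/2}\kappa\lambda(q+1)\le\lambda q$.
\end{proof}

\begin{lemma}\label{lem:degree}
If $\delta<1/(4\Gamma^2)$, then after deleting at most half of the edges of $G$, its maximum degree is at most $Cj\Gamma D\beta^{1-j}$.
\end{lemma}

\begin{proof}
Put $\xi=1/(4\Gamma)$. Let $Q$ be the set of vertices of degree greater than $j|G|/(\xi N)$, so that $|Q|\le\xi N$. Let $z$ have independent coordinates, with mean $2\beta$ on $Q$ and $\beta$ elsewhere. Then $\Phi(z)\le e^{1/4}(e^{\xi/4}-1)\le\xi/2$.

If more than half of the edges met $Q$, Lemma~\ref{lem:compare} would give $\Gamma\delta\ge1/(2\Gamma)-\xi=1/(4\Gamma)$, contrary to the assumption. So we may delete the edges that meet $Q$. The remaining degrees are at most $8j\Gamma\mu\beta^{-j}/N$, and $\mu/(\beta N)\asymp D$.
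\end{proof}

\section{Performance of Sparse Confiners}\label{sec:sparse}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
Apply Lemma~\ref{lem:main} with (a) and $j=2$, so that $\Gamma$ is a constant. We may assume $\delta<1/(4\Gamma^2)$. By Lemma~\ref{lem:degree}, we may then assume that $\beta^2|G|\ge c\mu$ and that $G$ has maximum degree at most an integer $d$ with $\beta d\asymp D$. Since $D\ge p/4$, we can take $\beta d\ge12$. Put
\[
\tau=\min\Big\{\frac12,\sqrt{\frac{\ln(1/\beta)}{9\beta d}}\Big\}\ge c\min\Big\{1,\sqrt{\frac{\ln k}D}\Big\}.
\]
Since $\ln(1/\beta)\ge27$, we have $\tau^2\beta d\ge3$. Fact~\ref{fac:KY} gives
\begin{equation}\label{eq:tail}
\Pp[\mathrm{Bin}(d,\beta)\ge(1+\tau)\beta d]\ge\beta.
\end{equation}

Split $U=U_1\sqcup U_2$ so that at least half of the edges of $G$ cross. Let the $z_v$, $v\in U_1$, be independent bits of mean $\beta$. For $u\in U_2$, let $Z_u$ be the sum of $z_v$ over the distinct neighbors $v\in U_1$ of $u$, padded with new independent bits of mean $\beta$ so that it has exactly $d$ terms. Let the $\xi_u$ be independent and uniform in $[0,1]$. Set $z_u=1$ if $Z_u+\xi_u\ge\vartheta$ and $z_u=0$ otherwise, where $\vartheta$ is chosen so that $\E z_u=\beta$.

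By \eqref{eq:tail}, the event $z_u=1$ almost surely implies $Z_u\ge(1+\tau)\beta d$. Hence $\E z_uZ_u\ge(1+\tau)\beta^2d$. Since $z_u$ is symmetric in the $d$ terms of $Z_u$, every crossing edge $uv$ satisfies $\E z_uz_v\ge(1+\tau)\beta^2$.

The coordinates of $z$ are nondecreasing in the independent variables, and each variable affects at most $d+1$ of them. Moreover, $\lambda(d+1)\le Ck^2D/n$ and $\tau\ge cD^{-1/2}$. By taking the constant in the hypothesis $D\le c(n/k^2)^{2/3}$ small enough, we make $\lambda(d+1)$ as small a multiple of $\tau$ as we like. Lemma~\ref{lem:compare} now gives
\[
\Gamma\delta\mu\ge\tfrac12\tau\beta^2|G|-2\mu\lambda(d+1)\ge c\tau\mu.
\]
This proves the first inequality.

The second inequality follows from the first, whether or not \eqref{eq:standing} holds. Indeed, the lower bound on $\delta$ is at least $c(k^2/n)^{1/3}$, which absorbs the error $Ck^2/n$ in \eqref{eq:h} once $n/k^2$ is large.
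\end{proof}

A simpler choice of $z$ gives a weaker bound over a longer range.

\begin{lemma}\label{lem:matching}
There is $c>0$ such that if $D\le cn/k$, then $\delta\ge c/D$.
\end{lemma}

\begin{proof}
Use (b) and $j=2$. As above, we may assume that $|G|\ge c\mu$ and that $G$ has maximum degree at most $CD$. Then $G$ has a matching with at least $c\mu/D$ edges. Give the two ends of each matching edge the same uniform bit, and otherwise choose all bits independently and uniformly. Lemma~\ref{lem:compare} with $q=2$ gives $\Gamma\delta\ge c/D-4\lambda$, and $\lambda\le Ck/n$.
\end{proof}

\section{Performance of Confiners of All Densities}\label{sec:all}

In this section we always use (b). Substitute $x_u=(1+y_u)/2$, so that $\E_\beta$ becomes the uniform expectation on $\{\pm1\}^U$ and $x^T=2^{-|T|}\sum_{S\subseteq T}y^S$. For $G,f,F$ as in Lemma~\ref{lem:main} and nonempty $S\subseteq U$, we get
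\begin{equation}\label{eq:fourier}
\widehat f(S)\ge2^{-j}\deg_G(S)\ge0,\qquad
0\le\widehat w(S)\le e^{1/8}2^{-|S|}w_{|S|}\le N^{-|S|}.
\end{equation}
The bounds on $\widehat w$ use $w_{i+1}\le\lambda w_i$ and $\lambda N\le\frac14$. Evaluating at the all-ones point $\mathbf 1$ gives
\begin{equation}\label{eq:wiener}
\sum_S|\widehat F(S)|\le\Lambda w(\mathbf 1)+f(\mathbf 1)\le2\Lambda(1+\lambda)^N\le4\mu.
\end{equation}

Theorem~\ref{thm:all} follows from the next two propositions.

\begin{proposition}\label{prop:dense}
If $m\le m_0$, there is an integer $1\le j\le k$ with $N^j\le\mu^2$ such that $\delta\ge(Ck)^{-2j}\mu^{-1/2}$.
\end{proposition}

\begin{proposition}\label{prop:middle}
Let $\eta,k,n$ be as in Theorem~\ref{thm:all}(ii). If $N^{1/2}\le D\le N^{1/\eta}$, then $\delta\ge cD^{-1/2-\eta}$, where $c$ depends only on $p$ and $\eta$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:all} assuming Propositions~\ref{prop:dense} and~\ref{prop:middle}]
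We begin with (ii). If $D\le N^{1/2}$, then Theorem~\ref{thm:sparse} applies, because $n\ge Ck^8$. If $N^{1/2}\le D\le N^{1/\eta}$, use Proposition~\ref{prop:middle}.

Suppose $D\ge N^{1/\eta}$, so that $\mu\le CND\le CD^{1+\eta}$. The hypothesis on $n$ ensures that the quantity $Ck$ in Proposition~\ref{prop:dense} is at most $N^{\eta/16}$. Hence $(Ck)^{2j}\le\mu^{\eta/4}$, and
\[
\delta\ge\mu^{-1/2-\eta/4}\ge cD^{-(1+\eta)(1/2+\eta/4)}\ge cD^{-1/2-\eta}.
\]

For (i) we need $\delta\ge c/D$. If $k\ge6000$, this is (ii) with $\eta=\frac12$, since $D\ge p/4$. Let $k<6000$. If Lemma~\ref{lem:matching} applies, we are done. Otherwise $\mu=Dn/k\le CD^2$, and Proposition~\ref{prop:dense} gives $\delta\ge c\mu^{-1/2}\ge c/D$.
\end{proof}

\subsection{Proof of the Bound for Large Degrees (Proposition~\ref{prop:dense})}

We first check that $\mu w_{k_0}\le\frac12$. If $k$ is an integer, then $\mu w_k=m/\binom nk\le\frac12$. Otherwise,
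\[
\mu w_{k_0}\le\frac{m\,h_{k_0}\,s}{\binom sK}=\frac m{\binom n{k_0}}\cdot\frac{sK}{s-k_0}\le\frac1{4k}\cdot2k=\frac12.
\]
Let $j$ be the least index with $\mu w_j\le\frac12$. Then $1\le j\le k_0$. By minimality $N^{j-1}\le1/w_{j-1}\le2\mu$, so $N^j\le2N\mu\le\mu^2$.

Apply Lemma~\ref{lem:main} with this $j$. If $S$ is an edge of $G$, then \eqref{eq:fourier} gives $\Lambda\widehat w(S)\le\frac58e^{1/8}2^{-j}\le\frac342^{-j}$. Hence $-\widehat F(S)\ge2^{-j-2}\deg_G(S)$. By Lemma~\ref{lem:level},
\[
4^{-j-2}\frac\mu\Gamma\le4^{-j-2}|G|\le\sum_{|S|=j}\widehat F(S)^2\le e^4K^j(\Gamma\delta\mu)^2.
\]
Since $\Gamma\le(Ck)^j$, this gives $\delta^2\mu\ge(Ck)^{-4j}$. \qed

\subsection{Proof of the Bound for Intermediate Degrees (Proposition~\ref{prop:middle})}

We need a counting lemma, whose proof is postponed to Section~\ref{ss:count}.

\begin{lemma}\label{lem:count}
Let $a,b$ be positive integers with $b>145a$, and let $1\le d\le N^{a-1}$. Let $P\subseteq U$, and let $\cS$ be a family of $b$-subsets of $U$ such that:
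\begin{enumerate}[(1)]
\item every member has exactly one vertex in $P$, called its \emph{pivot};
\item every vertex lies in at most $d$ members, and every $a$-set lies in at most $N$ members;
\item $|S\setminus S'|>145a$ for all distinct $S,S'\in\cS$.
\end{enumerate}
Let $W_\ell=\sum N^{-|S_1\triangle\cdots\triangle S_\ell|}$, where the sum is over all $(S_1,\dots,S_\ell)\in\cS^\ell$ with distinct pivots. Then $W_1,W_2\le1/d$, and $W_\ell=O_{b,\ell}(d^{\ell/3})$ for all $\ell$.
\end{lemma}

In the rest of this subsection, constants depend on $p$ and $\eta$. By the hypothesis on $n$, we may assume that $N$ and $D$ exceed any given constant, and that $K\le N^{\eta/6}$. We may also assume $\delta\le D^{-1/2-\eta}$.

Write $D=N^\rho$, so that $\frac12\le\rho\le1/\eta$, and put
\[
\alpha=D^{-\eta/2},\qquad a=\lceil4\rho\rceil,\qquad g=145a,\qquad I=\Big\lceil\frac2{\eta\rho}\Big\rceil,\qquad J=a+Ig.
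\]
Then $D^4\le N^a\le D^6$ and $N^{1/I}\le1/\alpha$. Since $a\le6\rho$ and $I\le3/(\eta\rho)$, we have $J\le146aI\le2628/\eta\le k$.

Apply Lemmas~\ref{lem:main} and~\ref{lem:degree} with $j=J$. Now $\Gamma$ is bounded, $|G|\ge c\mu$, and $G$ has maximum degree at most some $d$ with $D\le d\le CD$. Both $\mu$ and $Nd$ are at most $CND\le CD^3$. In particular, $d\le N^{a-1}$.

\medskip
\emph{Step 1: Small codegrees.}
For an $a$-set $S$, \eqref{eq:fourier} gives $\Lambda\widehat w(S)\le C/D$. So $-\widehat F(S)\ge2^{-J-1}\deg_G(S)$ whenever $\deg_G(S)\ge1$. By Lemma~\ref{lem:level} and the bound $K^a\le D^\eta$,
\[
\sum_{|S|=a}\deg_G(S)^2\le CK^a\delta^2\mu^2\le C\mu ND^{-\eta}.
\]
Thus at most $C\mu D^{-\eta}$ edges contain an $a$-set of degree greater than $N$. Delete them. We still have $|G|\ge c\mu$, and now every $a$-set has degree at most $N$.

\medskip
\emph{Step 2: A well-separated family.}
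For $e\in G$ and $0\le i\le I$, let $\nu_i(e)$ be the number of edges of $G$, including $e$, that share at least $a+ig$ vertices with $e$. Then $1\le\nu_I(e)\le\dots\le\nu_0(e)\le2^JN$. So for every $e$ there is $i<I$ with
\[
\nu_{i+1}(e)\ge(2^JN)^{-1/I}\nu_i(e)\ge2^{-J}\alpha\,\nu_i(e).
\]
Fix one $i$ that works for a collection $G_1$ of at least $|G|/I$ edges. Let $G_2\subseteq G_1$ be maximal such that any two of its edges share fewer than $a+ig$ vertices. By maximality, $\sum_{e\in G_2}\nu_i(e)\ge|G_1|$.

Put $b=a+(i+1)g$. Every $e\in G_2$ has a $b$-subset $S_e$ with $\deg_G(S_e)\ge2^{-J}\nu_{i+1}(e)$. These sets satisfy conditions (2) and (3) of Lemma~\ref{lem:count}, and $\sum_{e\in G_2}\widehat f(S_e)\ge c\alpha\mu$ by \eqref{eq:fourier}.

A uniformly random $P\subseteq U$ meets a given $S_e$ in exactly one vertex with probability at least $2^{-J}$. Hence there are $P$ and a subfamily $\cS$ of the sets $S_e$ that satisfy (1)--(3) and
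\begin{equation}\label{eq:mass}
\sum_{S\in\cS}\widehat f(S)\ge c\alpha\mu.
\end{equation}

\medskip
\emph{Step 3: Biasing the parities.}
Let $\theta=\alpha/\sqrt d$. Let the $y_v$, $v\in U\setminus P$, be independent uniform signs. For $u\in P$ put
\[
y_u=\theta\sum_{S\in\cS:\ u\in S}y^{S\setminus\{u\}}.
\]
Let $T\subseteq U$ and $\ell=|T\cap P|$. Expanding the product shows that
\begin{equation}\label{eq:moments}
\E y^T=\theta^\ell\cdot\big|\{\{S_1,\dots,S_\ell\}\subseteq\cS\text{ with distinct pivots}:S_1\triangle\cdots\triangle S_\ell=T\}\big|.
\end{equation}

Let $z$ be obtained from $y$ by clipping each coordinate to $[-1,1]$. Since $F$ is multilinear and nonnegative on $\{\pm1\}^U$, we have $F(z)\ge0$.

To compare $z$ with $y$, put $t=\lceil4/\eta\rceil$, so that $\alpha^t\le D^{-2}$. For $u\in P$, the polynomial $y_u$ has degree less than $J$ and $\|y_u\|_2\le\alpha$. Hence $\|y_u\|_{2t}\le C\alpha$ by Fact~\ref{fac:hyp}. Moreover,
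\[
|z_u|\le\min\{1,|y_u|\},\qquad |z_u-y_u|\le|y_u|^t.
\]
If $\ell\ge t$, H\"older's inequality applied to $t$ of the factors from $T\cap P$ gives $|\E z^T|\le C\alpha^t$. If $\ell<t$, then
\[
|z^T-y^T|\le\sum_{u\in T\cap P}|y_u|^t\prod_{v\in(T\cap P)\setminus\{u\}}|y_v|,
\]
and H\"older's inequality gives $|\E z^T-\E y^T|\le C\alpha^t$. By \eqref{eq:wiener},
\[
0\le\E F(z)\le\sum_{T:\,|T\cap P|<t}\widehat F(T)\,\E y^T+C\mu D^{-2}.
\]

Now insert \eqref{eq:moments}. The terms with $\ell=0$ contribute $\widehat F(\emptyset)\le\Gamma\delta\mu$. In the other terms write $\widehat F=\Lambda\widehat w-\widehat f$ and use \eqref{eq:fourier}, discarding the nonpositive contribution of $-\widehat f$ when $\ell\ge2$. We obtain
\[
\Gamma\delta\mu\ge\theta\sum_{S\in\cS}\widehat f(S)-\Lambda\sum_{\ell=1}^{t-1}\theta^\ell W_\ell-C\mu D^{-2}.
\]
By Lemma~\ref{lem:count}, $\theta^\ell W_\ell$ is at most $\alpha d^{-3/2}$ for $\ell\le2$, and at most $C\alpha^\ell d^{-\ell/6}$ for $3\le\ell<t$. Each of these, and also $D^{-2}$, is at most $C\alpha^3d^{-1/2}$. Together with \eqref{eq:mass}, this gives
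\[
\Gamma\delta\ge(c\alpha^2-C\alpha^3)\,d^{-1/2}.
\]
Since $D$ is large, $\alpha$ is small, and the right side is at least $cD^{-1/2-\eta}$. \qed

\subsection{Proof of the Counting Lemma (Lemma~\ref{lem:count})}\label{ss:count}

We have $|\cS|\le Nd\le N^a$. For $\ell\le2$ the symmetric difference has more than $145a$ elements, so $W_\ell\le N^{2a-145a}\le1/d$.

For general $\ell$, list the vertices of each member of $\cS$ in a fixed order. The \emph{pattern} of a tuple $(S_1,\dots,S_\ell)$ records which of its $b\ell$ entries coincide. There are $O_{b,\ell}(1)$ patterns, so it suffices to show that each contributes at most $d^{\ell/3}$. Fix a pattern that occurs. All the notions below depend only on this pattern.

Call a vertex \emph{private} if it lies in exactly one $S_i$. Pivots are private. Call an index $i$ \emph{rich} if $S_i$ has more than $a$ private vertices, and let $R$ be the number of rich indices. Then
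\[
|S_1\triangle\cdots\triangle S_\ell|\ge\ell+aR.
\]
Given an ordering of the indices, call $i$ \emph{fresh} if fewer than $a$ vertices of $S_i$ lie in earlier sets. We claim that some ordering has at most $\ell/3+R$ fresh indices.

Granting this, choose the sets in that order. A fresh set has at most $Nd$ possibilities. Any other set contains $a$ vertices that are already determined, so by (2) it has at most $N$ possibilities. The pattern therefore contributes at most
\[
N^\ell d^{\ell/3+R}\cdot N^{-\ell-aR}\le d^{\ell/3}.
\]

To prove the claim, order the indices by independent uniform times in $[0,1]$. It suffices to show that an index $i$ that is not rich is fresh with probability at most $\frac13$. Call $i'\ne i$ \emph{close} to $i$ if $|S_i\cap S_{i'}|\ge a$.

\smallskip
\emph{Case I. At least two indices are close to $i$.} To be fresh, $i$ must precede two given indices. This has probability $\frac13$.

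\smallskip
\emph{Case II. At most one index is close to $i$.} Remove from $S_i$ its private vertices, and the vertices of the close set if there is one. By (3), or by $b>145a$, the number $L$ of remaining vertices is at least $144a$. Assign each of them to one other set that contains it. That set is not close to $i$, so every set receives fewer than $a$ vertices.

Condition on the time $\upsilon$ of $i$, and suppose $\upsilon\ge\frac16$. The number of vertices assigned to earlier sets has mean $\upsilon L\ge24a$ and variance at most $a\upsilon L$. By Chebyshev's inequality, it is less than $a$ with probability at most $4a/(\upsilon L)\le\frac16$. Since $\Pp[\upsilon<\frac16]=\frac16$, the claim follows. \qed

\section{Constructions}\label{sec:upper}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
(i) Choose $(k-\lfloor k\rfloor)m$ edges of size $\lceil k\rceil$ and the remaining edges of size $\lfloor k\rfloor$, independently and uniformly. The number of edges inside a fixed $s$-set is a sum of independent bits with mean $\mu=mh$. Put $t=\sqrt{2\mu n}+n$. By Bernstein's inequality, this number exceeds $\mu+t$ with probability at most
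\[
\exp\Big(-\frac{t^2}{2\mu+2t/3}\Big)\le e^{-n}.
\]
There are at most $2^n$ sets of size $s$, so some outcome has $\conf(H)\le(\mu+t)/m$, as required.

(ii) Here constants depend on $k$ and $p$. Fix $\sigma\in\{\pm1\}^V$ with sum zero, and take as edges all $k$-sets $e$ with $\sigma^e=-1$. A set $A$ contains $\frac12\big(\binom{|A|}k-\psi(A)\big)$ edges, where $\psi(A)$ is the $k$-th elementary symmetric polynomial of $(\sigma_v)_{v\in A}$.

Write $\sum_{v\in A}\sigma_v=\zeta\sqrt n$. The odd power sums of $(\sigma_v)_{v\in A}$ equal $\zeta\sqrt n$, and the even ones equal $|A|\le n$. Newton's identities therefore give
\[
k!\,\psi(A)=n^{k/2}\Big(\zeta^k+O\big((1+|\zeta|)^{k-1}\big)\Big).
\]
As $k$ is even, $\psi(A)\ge-Cn^{k/2}$ for every $A$. Also $|\psi(V)|\le Cn^{k/2}$.

After deleting $O(n^{k/2})$ edges if necessary, we have $m_0-Cn^{k/2}\le m\le m_0$, and every $s$-set contains at most $\frac12\binom sk+Cn^{k/2}$ edges. Hence $\delta=O(n^{-k/2})$. Since $D=\Theta(n^{k-1})$ and $\frac k{2k-2}=\frac12+\frac1{2k-2}$, the result follows.
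\end{proof}

\end{document}
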